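# Testing a Gaussian covariance matrix under Huber contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ independent vectors in $\mathbb R^d$, each drawn from $\mathcal N(0,\Sigma)$ with probability $1-\varepsilon$ and from an arbitrary unknown distribution otherwise. The goal is to test $\Sigma=\mathbf I$ against $\|\Sigma-\mathbf I\|_F\ge\gamma$. Diakonikolas and Kane asked for the sample complexity of this problem and determined it for constant $\varepsilon$ and $\gamma$. We prove that, up to logarithmic factors, it equals
$$
\frac d{\gamma^2}+\frac{d^2\varepsilon^3}{\gamma^4}+\min\Big\{\frac{d^{4/3}\varepsilon^{2/3}}{\gamma^{8/3}},\ \frac{d^{8/5}\varepsilon}{\gamma^{12/5}}+\frac{d^2\varepsilon^2}{\gamma^3}\Big\}
$$
whenever $\gamma\le1/2$ exceeds $\varepsilon$ by a polylogarithmic factor. Each of the five terms gives the answer in some regime. The upper bound is attained by deleting one small block from a Gram matrix. The lower bound uses discrete contaminations whose atoms determine the covariance of the inliers.

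## 1. Introduction and problem formulation

For a $d\times d$ covariance matrix $\Sigma$ and $\varepsilon\in[0,1/2]$, let $\mathcal H_\varepsilon(\Sigma)$ be the set of distributions
$$
P=(1-\varepsilon)\mathcal N(0,\Sigma)+\varepsilon Q,
$$
where $Q$ is any probability measure on $\mathbb R^d$ (Huber, 1964). The data are $n$ independent vectors $X_1,\dots,X_n$ drawn from $P$, and $\varepsilon$ is known. The minimax risk of testing at separation $\gamma$ is
$$
\mathcal R(\gamma)=\inf_{\varphi}\Big\{\sup_{P\in\mathcal H_\varepsilon(\mathbf I)}\mathbf E_P[\varphi]+\sup_{\|\Sigma-\mathbf I\|_F\ge\gamma}\ \sup_{P\in\mathcal H_\varepsilon(\Sigma)}\mathbf E_P[1-\varphi]\Big\},
$$
the infimum being over all randomized tests. We take $\gamma\le1/2$, a range in which the Frobenius distance to $\mathbf I$ is equivalent to the total variation distance between the Gaussian laws.

Two benchmarks are available. Without contamination, the required sample size is of order $d/\gamma^2$ (Cai and Ma, 2013). With contamination, one can estimate $\Sigma$ robustly, which takes about $d^2/\gamma^2$ observations (Diakonikolas et al., 2016). The first question below is Question 1.1 of Diakonikolas and Kane (2021) and goes back to Balasubramanian and Yuan (2016).

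**Question (Q1):** *How many observations, as a function of $d$, $\varepsilon$ and $\gamma$, are needed to make $\mathcal R(\gamma)$ small?*

**Question (Q2):** *Is this number smaller than when the outliers are chosen after seeing the clean sample?*

The answer to (Q2) is positive. To answer (Q1), we define
$$
\psi=\psi_0+\min(\psi_1,\psi_2+\psi_3),\qquad \psi_0=\varepsilon+\Big(\frac dn\Big)^{1/2}+\Big(\frac{d^2\varepsilon^3}n\Big)^{1/4},
$$
$$
\psi_1=\Big(\frac{d^4\varepsilon^2}{n^3}\Big)^{1/8},\qquad\psi_2=\Big(\frac{d^8\varepsilon^5}{n^5}\Big)^{1/12},\qquad\psi_3=\Big(\frac{d^2\varepsilon^2}n\Big)^{1/3}.
$$
We show that $\psi$ is the minimax separation rate, up to a power of $\log(nd)$. Solving for $n$ gives the formula in the abstract.

### 1.1 Relation to previous work

Diakonikolas and Kane (2021) proved that order $d^2$ observations are necessary when $\varepsilon$ and $\gamma$ are constants, so that testing is then as hard as estimation. They did not determine the dependence on these two parameters. We are not aware of a later improvement of their result.

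More is known about testing a mean, a problem whose robust version was studied by Diakonikolas, Kane and Stewart (2017). Narayanan (2022) and Canonne et al. (2023) found its sample complexity for adaptive contamination. The latter paper also did so for oblivious contamination, in which the outliers may depend on each other but not on the inliers. For Huber's model, Canonne et al. conjectured the complexity $\sqrt d/\gamma^2+d\varepsilon^3/\gamma^4$. The covariance analogue of this conjecture, with $d^2$ in place of $d$, consists of our first two terms, and our result shows that it is false.

We borrow several ideas from this literature. Selecting a subsample whose small subsets have small sums is the resilience principle of Steinhardt, Charikar and Valiant (2018). Canonne et al. (2023) combined it with a sum statistic and a variance statistic, of which our first two statistics are variants. We control sums over data-dependent sets through spectral norms, as do Collier and Dalalyan (2018), and through a decoupling argument of the type used by Adamczak et al. (2010). The two-component mixture in Theorem 2 is that of Diakonikolas and Kane (2021), with a different prior and a conditional second moment bound. Matching Poisson counts by Chebyshev polynomials is a known device from support size estimation (Wu and Yang, 2019).

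The block deletion step, the third statistic and the construction in Theorem 3 are, to our knowledge, new.

### 1.2 Agenda

Section 2 defines the test and bounds its risk. Section 3 contains the matching lower bounds. Section 4 describes the resulting regimes and answers (Q2). The lemmas are proved in Section 5.

### 1.3 Notation

We write $|\cdot|$ for the Euclidean norm of a vector and the cardinality of a set. For matrices and linear maps, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm. Symmetric matrices carry the inner product $\langle U,V\rangle=\operatorname{tr}(UV)$. We put
$$
A=\Sigma-\mathbf I,\qquad\phi_i=X_iX_i^\top-\mathbf I,\qquad\phi(T)=\sum_{i\in T}\phi_i,\qquad\Phi_TU=(\langle\phi_i,U\rangle)_{i\in T}.
$$

The letters $C,c$ denote positive universal constants, and $L=\log(8nd)\ge2$. The relation $a\lesssim b$ means $a\le L^Cb$. Theorems 1 and 3 involve an exponent $r$, which is chosen last. In their proofs, $a\ll b$ means $a\le L^{C-cr}b$, so that $a/b$ is below any prescribed power of $1/L$ once $r$ is large.

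## 2. Block deletion test

The clean problem is solved by summing the inner products $\langle\phi_i,\phi_j\rangle$ over two independent batches of observations. Discarding all suspicious observations would create dependence between the batches. Instead, we clean each batch separately and then discard only the products of two suspicious observations.

Consider batches of size $m$, and set
$$
k=\varepsilon m,\qquad K=\lceil C_1k\rceil,\qquad\tau=m^2\gamma^2,\qquad\rho=L^{C_2}(d+\sqrt k),\qquad\theta=L^{C_3}\sqrt k\,\rho .
$$
A subset of a batch is *regular* if each of its subsets $T$ with $|T|\le2K$ satisfies
$$
\|\Phi_T\|\le\rho,\qquad\|\phi(T)\|\le L^{C_2}(d+k).
$$
In each batch, choose a regular subset $I$ of maximal size and let $Y=\phi(I)$.

Now take two batches, the second being marked by primes. For $S\subset I$ and $S'\subset I'$, define
$$
\Gamma_{ij}=\langle\phi_i,\phi_j\rangle\,\mathbb 1\{(i,j)\notin S\times S'\},\qquad i\in I,\ j\in I'.
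$$
The pair $(S,S')$ is *admissible* if $|S|,|S'|\le K$ and every submatrix of $\Gamma$ with at most $2K$ rows and $2K$ columns has norm at most $\theta$. Choose an admissible pair, or the empty pair if there is none, and let $\ell\in\mathbb R^I$ be the vector of row sums of $\Gamma$. Ties are always broken by a fixed rule. We use three statistics.

* The first is $\mathsf U=\sum_{i\in I}\ell_i$, computed from batches 1 and 2.
* The second is $\mathsf V=\langle\ell^{(2)},\ell^{(3)}\rangle-2m\langle Y_2,Y_3\rangle$, where $\ell^{(b)}$ is computed from batches 1 and $b$.
* For the third, call *suspects* the observations of batches 1 and 2 that lie in $S\cup S'$ or outside $I\cup I'$. Let $\Pi$ be the orthogonal projection onto the span of their matrices $\phi_i$. For $b=3,4$, let $J_b$ be a largest subset of batch $b$ such that $\|\Pi\phi(T)\|_F\le L^{C_4}k$ for all $T\subset J_b$ with $|T|\le K$. Set $\mathsf W=\langle\Pi\phi(J_3),\Pi\phi(J_4)\rangle$.

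The statistic $\mathsf U$ misses the signal only if the outliers point against $A$. In that event, $\mathsf V$ detects their effect on the row sums, while $\mathsf W$ uses them to reduce the dimension.

**Theorem 1.** *There is a universal constant $r$ such that $\mathcal R(\gamma)\le1/10$ whenever $L^r\psi\le\gamma\le1/2$.*

**Proof.** *Step 1: reductions.* It suffices to construct a basic test, using four batches, whose error probability is at most $1/5$ both when $A=0$ and when $\gamma\le\|A\|_F\le2\gamma$.

To see this, first reject if $|X_1|^2>100d$. This errs with probability at most $0.01+\varepsilon$ under the null, and also when $\|\Sigma\|\ge10^6d$. For every other alternative, since $\gamma\ge n^{-1/2}$, there is $t=2^{-j}$ with $0\le j\le CL$ and $\|tA\|_F\in[\gamma,2\gamma]$. Replacing $X_i$ by $\sqrt t\,X_i+\sqrt{1-t}\,\xi_i$, with independent standard Gaussian $\xi_i$, preserves the model and changes $A$ into $tA$. For each $t$, we take a majority vote over $CL$ independent runs of the basic test, and we reject if some vote does. The same data serve for all $t$, so we can take $m\gtrsim n$.

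The classes $\mathcal H_\varepsilon$ increase with $\varepsilon$, and the value of $\psi$ at $(n,\varepsilon)=(m,1/m)$ is at most $4\sqrt{d/m}$. We may therefore assume $k\ge1$. The hypothesis gives
$$
\varepsilon\ll\gamma,\qquad md\ll\tau,\qquad k^{3/2}\rho\ll\tau,\tag{1}
$$
together with one of the following.

* **Case A:** $m^3\gamma^8\gg d^4\varepsilon^2$.
* **Case B:** $m^5\gamma^{12}\gg d^8\varepsilon^5$, $\ m\gamma^3\gg d^2\varepsilon^2$ and $m\gamma^4\le d^2\varepsilon^2$.

The last inequality can be included because its failure, combined with $m\gamma^2\gg d$, implies Case A.

We say that a bound holds *typically* if its failure probability can be made smaller than any given constant by adjusting the universal constants. We use a bounded number of such bounds, so we may assume that they hold simultaneously with probability at least $0.99$.

*Step 2: the row sums.* In a batch, let $G$ be the set of inliers and $B$ the set of outliers. Let $O=I\cap B$ be the retained outliers and $D=G\setminus I$ the discarded inliers. With $g=|G|$, write
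$$
Y=F+R,\qquad F=\phi(G)=gA+Z,\qquad R=\phi(O)-\phi(D).
$$

**Lemma 1.** *Consider at most $n$ independent $\mathcal N(0,\mathbf I+A)$ vectors, with $\|A\|_F\le1$, and a fixed linear map $\Lambda$ from symmetric matrices to a Euclidean space. Typically, for all $t\ge1$ and all disjoint $T,T'$ of size at most $t$,*
$$
|\Lambda\phi(T)|\lesssim\sqrt t\,\|\Lambda\|_F+t\|\Lambda\|,\qquad|\langle\Lambda\phi(T),\Lambda\phi(T')\rangle|\lesssim t\|\Lambda\|\,|\Lambda\phi(T)|,\qquad\|\phi(T)\|\lesssim d+t .
$$

**Lemma 2.** *For suitable $C_1,C_2,C_3$, the following hold typically.*

*(a) In each batch, $|B|\le K$, the set $G$ is regular, and $|\langle\phi_i,A\rangle|\lesssim\gamma$ for all $i\in G$.*

*(b) Take the matrix $(\langle\phi_i,\phi_j\rangle)$ indexed by $(G\cup O)\times(G'\cup O')$ and set its block $O\times O'$ to zero. Every submatrix with at most $2K$ rows and $2K$ columns then has norm at most $\theta$.*

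By (a) and the maximality of $I$, we have $|I|\ge g\ge m-K\ge0.95m$. Hence $|O|,|D|\le K$, and
$$
\|R\|_F\lesssim\sqrt k\,\rho,\qquad\|R\|\lesssim d+k.\tag{2}
$$
By (b), the pair $(O,O')$ is admissible, and
$$
|\Phi_O\phi(D')|\lesssim k\rho,\qquad|\Phi_TR'|\lesssim k\rho\quad\text{for all }T\subset G,\ |T|\le2K.\tag{3}
$$
The matrices $\Gamma$ associated with $(S,S')$ and with $(O,O')$ differ only on $(S\cup O)\times(S'\cup O')$. Both pairs are admissible, so the difference has norm at most $2\theta$. Together with (3), this gives $\ell=q+e$, where
$$
q_i=\begin{cases}\langle\phi_i,Y'\rangle,&i\in I\cap G,\\ \langle\phi_i,F'\rangle,&i\in O,\end{cases}\qquad\operatorname{supp}(e)\subset S\cup O,\qquad|e|\lesssim k\rho.\tag{4}
$$

The matrix $Z$ is centered, and its covariance operator has norm at most $8m$. By Chebyshev's inequality, typically
$$
|\langle Z,U\rangle|\lesssim\sqrt m\,\|U\|_F,\qquad|\langle Z,\mathcal BZ'\rangle|\lesssim m\|\mathcal B\|_F,\qquad\|Z\|_F\lesssim\sqrt m\,d,\tag{5}
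$$
for any matrix $U$ independent of $Z$ and any operator $\mathcal B$ independent of $(Z,Z')$.

*Step 3: the statistic $\mathsf U$.* By (4),
$$
\mathsf U=\langle F,F'\rangle+\langle F,R'\rangle+\langle R,F'\rangle-\langle\phi(D),R'\rangle+\sum_ie_i .
$$
Since $R'$ is independent of $Z$ and $R$ is independent of $Z'$, the bounds (1)–(5) yield
$$
\big|\mathsf U-gg'\|A\|_F^2-g\langle A,\phi(O')\rangle-g'\langle A,\phi(O)\rangle\big|\lesssim md+m^{3/2}\gamma+\sqrt{mk}\,\rho+mk\gamma+k^{3/2}\rho\ll\tau .
$$
Call a batch *masked* if $\langle A,\phi(O)\rangle\le-m\gamma^2/4$. The basic test rejects when $\mathsf U>\tau/4$. Typically, this does not happen under the null, and it does happen under the alternative unless batch 1 or batch 2 is masked.

If $k>d^2$, then $|\langle A,\phi(O)\rangle|\lesssim k\gamma\ll m\gamma^2$, so no batch is masked and $\mathsf U$ suffices. From now on, $k\le d^2$ and $\rho\lesssim d$.

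*Step 4: Case A.* Put
$$
a=m\max_{b\le3}|\Phi_{O_b}A|,\qquad\Xi=k^2d^2+m^{3/2}d^2+m\gamma\tau .
$$
By (1) and Case A, we have $\Xi\ll\tau^2/k$. Both $k\tau$ and $\sqrt m\,\tau$ are at most $\Xi$. Omitting the index of batch 1, we claim that typically
$$
\big|\mathsf V-g_2g_3|\Phi_OA|^2\big|\lesssim\Xi+a\sqrt\Xi+\varepsilon a^2.\tag{6}
$$
By (4), $\mathsf V=V_O-V_D+V_e+V_G$, where
$$
V_O=\langle\Phi_OF_2,\Phi_OF_3\rangle,\qquad V_e=\langle e^{(2)},q^{(3)}\rangle+\langle q^{(2)},e^{(3)}\rangle+\langle e^{(2)},e^{(3)}\rangle,
$$
$$
V_D=\langle\Phi_DY_2,\Phi_DY_3\rangle,\qquad V_G=\langle\Phi_GY_2,\Phi_GY_3\rangle-2m\langle Y_2,Y_3\rangle .
$$

Let $T\in\{O,D\}$, and let $f_b$ be a vector determined by batches 1 and $b$. Then (5) gives
$$
\big|\langle\Phi_TZ_2+f_2,\Phi_TZ_3+f_3\rangle-\langle f_2,f_3\rangle\big|\lesssim m\sqrt k\,d^2+\sqrt m\,d\,(|f_2|+|f_3|).
$$
With $f_b=g_b\Phi_OA$, this shows that $V_O$ differs from $g_2g_3|\Phi_OA|^2$ by $\lesssim\Xi+a\sqrt\Xi$. With $f_b=\Phi_D(g_bA+R_b)$, we have $|f_b|^2\lesssim k\tau+k^2d^2$ by (3), and so $|V_D|\lesssim\Xi$.

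On the support $T$ of $e^{(2)}$, we have $q^{(3)}=\Phi_TZ_3+f$ with $|f|\lesssim a+\sqrt\Xi$, again by (3). The vector $e^{(2)}$ is determined by batches 1 and 2, and $|e^{(2)}|\lesssim\sqrt\Xi$. By (5) and symmetry, $|V_e|\lesssim\Xi+a\sqrt\Xi$.

It remains to bound $V_G$. Given batches 2 and 3 and the index set $G$, its standard deviation is at most $C\sqrt m\|Y_2\|_F\|Y_3\|_F\lesssim\sqrt m(md^2+\tau)\lesssim\Xi$. Its conditional mean is
$$
g\langle A,Y_2\rangle\langle A,Y_3\rangle-2(m-g)\langle Y_2,Y_3\rangle+2g\langle Y_2,\mathcal AY_3\rangle,\qquad\mathcal AU=\Sigma U\Sigma-U .
$$
Since $|\langle A,Y_b\rangle|\lesssim m\gamma^2+\sqrt k\,a/m$, the first term is $\lesssim\Xi+\varepsilon a^2$.

Write $Y_b=Z_b+H_b$ with $H_b=g_bA+R_b$. We have $\|H_b\|_F^2\lesssim\tau+kd^2$ and $\sqrt m\|H_b\|_F\lesssim\tau$. By (5), $|\langle Y_2,Y_3\rangle|\lesssim\tau+kd^2$, so the second term is $\lesssim\Xi$.

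The third term arises because the covariance of $\phi_i$ depends on $\Sigma$. The operator $\mathcal A$ is self-adjoint and satisfies $\|\mathcal AU\|_F\le6\gamma\|U\|$. Using (5) and both bounds in (2), we get
$$
|\langle Y_2,\mathcal AY_3\rangle|\lesssim\gamma\tau+\gamma(m\gamma+\sqrt k\,d)(d+k)\lesssim\gamma\tau+\sqrt k\,d^2 .
$$
The third term is therefore $\lesssim\Xi$, and (6) follows.

We compute $\mathsf V$ three times, letting each batch play the role of batch 1, and we also reject if one of the values is at least $\tau^2/(32K)$. Under the null, $a=0$, and (6) typically excludes this. If a batch is masked, the Cauchy–Schwarz inequality gives $a^2\ge\tau^2/(16K)$. For the batch attaining $a$, (6) then gives $\mathsf V\ge a^2/2$, and the test rejects.

*Step 5: Case B.* Let $\gamma_1=m\gamma^3/(\varepsilon d^2)$ and $\Delta^2=k^2+m\sqrt k$. The first two conditions of Case B amount to $m\gamma_1\gg\Delta$.

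**Lemma 3.** *Assume Case B, $k\le d^2$ and $\gamma\le\|A\|_F\le2\gamma$. If a batch is masked with probability greater than $1/20$, then typically $\|\Pi A\|_F\gtrsim\gamma_1$.*

The projection $\Pi$ has rank at most $4K$ and is independent of batches 3 and 4. By Lemma 1 with $\Lambda=\Pi$, the inliers of these batches typically satisfy the constraint defining $J_b$, for suitable $C_4$. Thus $\|\Pi\phi(J_b)-\Pi F_b\|_F\lesssim k$. With $\alpha=\|\Pi A\|_F$, (5) gives
$$
|\mathsf W-g_3g_4\alpha^2|\lesssim m\alpha\Delta+\Delta^2 .
$$
In Case B, we also reject if $\mathsf W>L^{C_5}\Delta^2$, where $C_5$ is large enough for this typically not to occur under the null. Under the alternative there are two possibilities. If the masking probability is at most $1/20$, then $\mathsf U$ rejects with probability at least $0.89$. Otherwise, Lemma 3 gives $m\alpha\gg\Delta$, and $\mathsf W$ typically rejects. ∎

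## 3. Lower bounds on the minimax risk

The first bound of this section accounts for $\psi_0$, with no logarithmic loss.

**Theorem 2.** *There is a universal constant $c>0$ such that $\mathcal R(\gamma)\ge1/2$ whenever $\gamma\le\min(c\psi_0,1/2)$.*

**Proof.** We treat the three terms of $\psi_0$ separately. If $\Sigma=\operatorname{diag}((1-\varepsilon)^2,1,\dots,1)$, then $\mathcal N(0,\mathbf I)\in\mathcal H_\varepsilon(\Sigma)$. This settles the case $\gamma\le\varepsilon$. If $d\le3$, then $\psi_0\le C(\varepsilon+n^{-1/2})$, and the two-point bound with variances $1$ and $1+\gamma$ completes the proof.

Let $d\ge4$ and $q=\lfloor d/4\rfloor$. Draw $U$ from the Haar measure on the unitary group $\mathbb U(q)$, and let $\bar U$ be the corresponding real orthogonal $2q\times2q$ matrix. Padding with zeros if needed, set
$$
A_U=t\begin{pmatrix}0&\bar U\\ \bar U^\top&0\end{pmatrix},\qquad t=\frac\gamma{2\sqrt q},
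$$
so that $\|A_U\|_F=\gamma$. For $v\in\mathbb R^n$ with $t^2v_i^2\le1/2$, let $\mathcal L_v$ be the density of $\mathbf E_U\bigotimes_i\mathcal N(0,\mathbf I+v_iA_U)$ with respect to $P_0^{\otimes n}$, where $P_0=\mathcal N(0,\mathbf I)$.

The likelihood ratios of $\mathcal N(0,\mathbf I+A)$ and $\mathcal N(0,\mathbf I+A')$ have inner product $\det(\mathbf I-AA')^{-1/2}$ in $L^2(P_0)$. Hence
$$
\mathbf E_0[\mathcal L_v\mathcal L_{v'}]=\mathbf E_Ue^{f(U)},\qquad f(U)=2\sum_{j\ge1}\frac{p_j}j\operatorname{Re}\operatorname{tr}U^j,\qquad p_j=\sum_i(t^2v_iv_i')^j .
$$
The function $f$ is centered, with Lipschitz constant at most $2\sqrt q\sum_j|p_j|$ in the Frobenius metric. The Haar measure satisfies a logarithmic Sobolev inequality with constant $6/q$ in this metric (Meckes and Meckes, 2013, Theorem 15). Herbst's argument gives
$$
\mathbf E_0[\mathcal L_v\mathcal L_{v'}]\le\exp\Big\{C\Big(\sum_j|p_j|\Big)^2\Big\}.\tag{7}
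$$
For $v=v'=(1,\dots,1)$, this is at most $\exp(Cn^2\gamma^4/d^2)$, which settles the case $\gamma\le c\sqrt{d/n}$.

For the last term we may assume $\varepsilon n\ge1$, since otherwise it is smaller than $\sqrt{d/n}$. In this case $\eta=nt^4/\varepsilon^3$ is below a small constant, and $t^4/\varepsilon^4\le\eta$. Let the $v_i$ be independent, equal to $1$ with probability $1-\varepsilon$ and to $1-1/\varepsilon$ otherwise. Given $U$, the sample is then i.i.d. from a member of $\mathcal H_\varepsilon(\mathbf I+A_U)$.

Let $\mathcal E$ be the set of $v$ with at most $100\varepsilon n$ negative entries; its probability is at least $0.99$. For $v,v'\in\mathcal E$,
$$
|p_1|\le101\,t^2n/\varepsilon,\qquad\sum_{j\ge2}|p_j|\le202\,\eta .
$$
For independent $v,v'$, the variable $p_1$ is a centered sum with variance at most $\eta$ and summands bounded by $t^2/\varepsilon^2$. In the range $x\le101\,t^2n/\varepsilon$, Bernstein's inequality gives $\mathbf P(|p_1|>x)\le2e^{-cx^2/\eta}$. By (7), the function $\mathcal L=\mathbf E_v[\mathbb 1_{\mathcal E}\mathcal L_v]$ satisfies $\mathbf E_0\mathcal L^2\le1+C\eta$. Since $\mathbf E_0\mathcal L\ge0.99$, the full mixture is within total variation distance $\frac12(\sqrt{0.02+C\eta}+0.01)<\frac12$ of $P_0^{\otimes n}$. ∎

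The remaining terms come from discrete contaminations. A sample from such a contamination contains repeated points, which reveal some of the outliers. We conceal the information they carry in two ways, corresponding to $\psi_2$ and $\psi_3$.

**Theorem 3.** *There is a universal constant $r$ such that $\mathcal R(\gamma)\ge1/2$ whenever $\gamma\le\min(L^{-r}\psi,1/2)$.*

**Proof.** By Theorem 2, we may assume $\gamma\ge c\psi_0$. Then $\gamma\ll\psi_1$, and either $\gamma\ll\psi_2$ or $\gamma\ll\psi_3$. It follows that
$$
n\gamma^4\ll d^2\varepsilon^2,\qquad n\gamma^2\ll d^2\varepsilon,\qquad1\ll d\le Cn.\tag{8}
$$
Indeed, the first relation follows from $\gamma\ll\psi_1$ and $n\gamma^2\gtrsim d$. If $\gamma\ll\psi_3$, the second follows from $\gamma\gtrsim\varepsilon$. If $\gamma\ll\psi_2$, it follows from $n^5\gamma^{12}=(n\gamma^2)^4\,n\gamma^4\gtrsim(n\gamma^2)^2d^4\varepsilon^3$. The last relation follows from the second and from $n\gamma^2\ge cd$.

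We may assume $d=2p$, since an independent Gaussian coordinate can be appended to every observation. Write points as $(z,w)\in\mathbb R^p\times\mathbb R^p$. For a $p\times p$ matrix $M$, let $P_M$ be the law of $(z,Mz+\xi)$, where $z,\xi$ are independent standard Gaussian vectors. Its covariance is at Frobenius distance at least $\|M\|_F$ from $\mathbf I$. Put
$$
\beta=\frac{1600\gamma^2}{\varepsilon p^2},\qquad s^2=np^2\beta^2\ll1,\qquad J=\lceil10L\rceil,\qquad\kappa=C_0n,
$$
where $C_0$ is a large universal constant.

*The priors.* A *design* consists of numbers $n_0\in[2n,3n]$ and $b\in[0,\beta]$, and a finite measure $\pi$ on the pairs $(x,v)\in(0,1]\times[-\beta,\beta]$, such that
$$
\int x\,d\pi\le\frac{\varepsilon n}{100},\qquad C_0\int(v-b)^2\,d\pi\le b.\tag{9}
$$
Given a design, draw a Poisson process $(x_a,v_a)$ with intensity $\pi$. Independently, draw standard Gaussian vectors $z_a,\xi_a$ and standard Gaussian $p\times p$ matrices $G_1,G_2$. Let $\Omega_0=\sum_a(v_a-b)^2z_az_a^\top$, and obtain $\Omega$ from $\Omega_0$ by raising to $2b$ every eigenvalue below $2b$. Define
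$$
M_v=\sum_a(v_a-b)\,\xi_az_a^\top+G_1(\Omega-\Omega_0)^{1/2}+\sqrt\kappa\,v\,G_2 .
$$
The sample is a Poisson process with the random intensity
$$
n_0P_{M_b}+\sum_ax_a\,\delta_{(z_a,\;M_{v_a}z_a+\xi_a)}.\tag{10}
$$

Give the label $v_a$ to atom $a$, and the label $b$ to each inlier. The labels of the points observed exactly $j$ times form a Poisson process with intensity
$$
\Lambda_j(dv)=\int_x\frac{x^je^{-x}}{j!}\,\pi(dx,dv)+\mathbb 1\{j=1\}\,n_0\,\delta_b(dv).
$$
Let $N_j$ be the mass of $\Lambda_j$, and let $\sigma_j^2$ be the variance of $\Lambda_j/N_j$.

**Lemma 4.** *Suppose that, for each $1\le j\le J$, two designs give $\Lambda_j$ the same mass and the same first moment. Suppose also that each design satisfies*
$$
\sum_{j\le J}N_j\,(np^2\sigma_j^2)^2\ll1.\tag{11}
$$
*Then the laws of the two samples are within total variation distance $1/5$.*

With probability at least $0.99$, we have $\sum_ax_a\le\varepsilon n$, so that the normalization of (10) belongs to the $\varepsilon/2$-contamination class of $P_{M_b}$. With probability at least $0.99$, the sample has at least $n$ points. Given the intensity, $n$ of these points chosen at random are i.i.d. from its normalization. It therefore suffices to find two designs as in Lemma 4 that produce, with probability at least $0.98$, a null and an alternative distribution, respectively.

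Set $k_0=\varepsilon n/400$, $\lambda=48C_0n\beta$ and $h=25J^4k_0\lambda$. By (8), $\lambda\ll1$ and $h\ll k_0$.

**Lemma 5.** *There is a signed measure $\nu=\nu_+-\nu_-$ on $[J^{-2},1]$, of total variation at most $h$, such that*
$$
\int x^je^{-x}\,d\nu=\frac{k_0}\lambda\,\lambda^je^{-\lambda},\qquad2\le j\le J .
$$

Let $k_1=k_0e^{-\lambda}-\int xe^{-x}d\nu$, which lies in $[k_0/2,2k_0]$.

Both alternative designs below have $\int x\,d\pi\le3k_0$, total mass at most $3k_0/\lambda$, and $\beta k_0/(4n)\le b\le2\beta\varepsilon$. The choice of $\lambda$ then gives (9). Given the triples $(x_a,v_a,z_a)$, the rows of $M_b$ are independent centered Gaussian vectors with covariance at least $2b\mathbf I$. Hence $\|M_b\|_F^2\ge bp^2\ge\gamma^2$ with probability at least $0.99$, as required.

*The case $\gamma\ll\psi_2$.* We hide the informative repetitions among uninformative ones. For the alternative, take
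$$
n_0=2n,\qquad b=\frac{\beta k_1}{2n},\qquad\pi=\Big(\frac{k_0}\lambda\delta_\lambda+\nu_-\Big)\otimes\delta_{-\beta}+\nu_+\otimes\delta_\beta+k_0\,\delta_{(1,0)} .
$$
For the null, keep $n_0$ and the $x$-marginal of $\pi$, but set $b$ and all labels to zero. Then $M_b=0$.

The masses $N_j$ agree, and all first moments with $j\le J$ vanish. Under the alternative, $N_1\ge2n$ and $N_1\sigma_1^2\le C\beta^2k_0$. For $2\le j\le J$, we have $N_j\ge k_0/(e\,j!)$ and $N_j\sigma_j^2\le C\beta^2h/j!$. The sum in (11) is thus at most
$$
Cs^4\Big(\frac{k_0^2}n+\frac{h^2}{k_0}\Big)\lesssim\frac{n^3\gamma^8}{d^4\varepsilon^2}+\frac{n^5\gamma^{12}}{d^8\varepsilon^5}\ll1 .
$$

*The case $\gamma\ll\psi_3$.* We now reproduce the informative repetitions under the null. For the null, take
$$
n_0=2n+k_1,\qquad b=b_0:=4C_0\beta^2h,\qquad\pi=\nu_+\otimes\delta_{-\beta}.
$$
This satisfies (9), and $b_0\le\beta\varepsilon$. For the alternative, take
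$$
n_0=2n,\qquad b=\frac{\beta k_1+(2n+k_1)b_0}{2n},\qquad\pi=\Big(\frac{k_0}\lambda\delta_\lambda+\nu_-\Big)\otimes\delta_{-\beta}.
$$
For $2\le j\le J$, the two measures $\Lambda_j$ are equal and concentrated at $-\beta$. For $j=1$, the masses and first moments agree by the definitions of $k_1$ and $b$. The sum in (11) is at most $Cs^4k_0^2/n\ll1$.

It remains to check the null design, for which $M=M_{b_0}$ is not zero. Since $\kappa b_0\le1$,
$$
\mathbf E\|M\|_F^2=p\,\mathbf E\operatorname{tr}\Omega+\kappa b_0^2p^2\le4p^2b_0\lesssim\frac{n^2\gamma^6}{\varepsilon^2d^4}\ll\varepsilon^2 .
$$
Thus $\|M\|_F\ll\varepsilon$ with probability at least $0.99$. The log-likelihood ratio of $P_M$ to $P_0$ is $\langle w,Mz\rangle-|Mz|^2/2$. By Gaussian tail bounds, it exceeds $-\varepsilon/2$ outside a set of $P_0$-measure at most $1/(100n)$. Outside this set, the normalization of (10) dominates $(1-\varepsilon/2)^2P_0\ge(1-\varepsilon)P_0$. It is therefore within total variation distance $1/(100n)$ of a member of $\mathcal H_\varepsilon(\mathbf I)$. Replacing it by that member changes the error of any test by at most $0.01$.

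In both cases the exceptional probabilities total less than $0.1$. Lemma 4 gives $\mathcal R(\gamma)\ge1-0.2-0.1>1/2$. ∎

## 4. Concluding remarks and outlook

Theorems 1 and 3 answer (Q1) up to logarithmic factors. At the separation $\gamma=1/2$ considered by Diakonikolas and Kane, and for $\varepsilon$ below an inverse power of $\log d$, the sample complexity has three regimes.

| Contamination level | Sample complexity, up to logarithms |
|---|---|
| $\varepsilon\le d^{-1/2}$ | $d$ |
| $d^{-1/2}\le\varepsilon\le d^{-2/7}$ | $d^{4/3}\varepsilon^{2/3}$ |
| $\varepsilon\ge d^{-2/7}$ | $d^2\varepsilon^3$ |

For smaller $\gamma$, all five terms are needed. Take $\gamma=\varepsilon^{2/3}$ and $d=\varepsilon^{-x}$. As $x$ crosses $11/9$, $3/2$, $5/3$ and $13/6$, the complexity is successively $d/\gamma^2$, $\ d^{8/5}\varepsilon/\gamma^{12/5}$, $\ d^2\varepsilon^2/\gamma^3$, $\ d^{4/3}\varepsilon^{2/3}/\gamma^{8/3}$ and $d^2\varepsilon^3/\gamma^4$.

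To answer (Q2), consider the uncontaminated mixture in the proof of Theorem 2. By (7), its Kullback–Leibler divergence from $P_0^{\otimes n}$ is at most $Cn^2\gamma^4/d^2$. Marton's (1986) inequality states that a law at divergence $\mathrm{KL}$ from a product of $n$ measures can be coupled with that product at expected Hamming distance at most $\sqrt{n\,\mathrm{KL}/2}$. If $n\le cd^2\varepsilon^2/\gamma^4$, an adversary who sees a null sample can thus turn it, with probability $0.9$, into a sample from the mixture by changing at most $\varepsilon n$ points. For $\gamma=1/2$ and $\varepsilon=d^{-2/7}$, such an adversary forces order $d^{10/7}$ observations, whereas about $d^{8/7}$ suffice in Huber's model.

An unknown mean does not change the rate: the normalized differences of disjoint pairs follow the centered model with contamination at most $2\varepsilon$.

We have not determined the exact logarithmic factors, nor treated separations larger than a constant. Our test also searches over subsets of the data, and we make no claim that its rate can be attained in polynomial time.

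## 5. Proofs of the lemmas

**Proof of Lemma 1.** For fixed $U$ and $T$, the variable $\langle\phi(T)-|T|A,U\rangle$ is a weighted sum of independent centered $\chi^2_1$ variables. The weights are the eigenvalues of $\Sigma^{1/2}U\Sigma^{1/2}$, each repeated $|T|$ times. For $|T|\le t$, Bernstein's inequality gives
$$
|\langle\phi(T),U\rangle|\lesssim t\|U\|_F\tag{12}
$$
with probability at least $1-2e^{-CtL}$, where $C$ is as large as we wish.

Apply (12) to $T'$ with $U=\Lambda^*\Lambda\phi(T)$, conditionally on the observations in $T$. A union bound over at most $(n+1)^{2t}$ pairs, and over $t$, proves the second claim.

Applying (12) to single observations and to each coordinate of $\Lambda$ in an orthonormal basis of its range gives $\max_i|\Lambda\phi_i|\lesssim\|\Lambda\|_F$. If $T'$ is a uniformly random subset of $T$, then
$$
|\Lambda\phi(T)|^2=\sum_{i\in T}|\Lambda\phi_i|^2+4\,\mathbf E_{T'}\langle\Lambda\phi(T'),\Lambda\phi(T\setminus T')\rangle .
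$$
Hence $x_t=\max_{|T|\le t}|\Lambda\phi(T)|$ satisfies $x_t^2\lesssim t\|\Lambda\|_F^2+t\|\Lambda\|x_t$, which proves the first claim.

Finally, a standard Gaussian $t\times d$ matrix has norm at most $\sqrt t+\sqrt d+x$ with probability at least $1-e^{-x^2/2}$. Taking $x^2=CtL$ and a union bound proves the third claim. ∎

**Proof of Lemma 2.** We use the following fact. If a linear map $f$ from $\mathbb R^t$ to a normed space satisfies $\|f(\mathbb 1_T)\|\le a\sqrt{|T|}$ for all $T$, then
$$
\|f(x)\|\le Ca\sqrt{\log(2t)}\,|x|\quad\text{for all }x.\tag{13}
$$
For nonnegative decreasing $x$, summation by parts bounds the left side by $a\sum_jx_j(\sqrt j-\sqrt{j-1})$, and the Cauchy–Schwarz inequality applies. The general case follows by reordering and splitting by sign.

Markov's inequality gives $|B|\le K$. Lemma 1 with $\Lambda$ the identity gives $\|\phi(T)\|_F\lesssim\sqrt{|T|}(d+\sqrt k)$ and $\|\phi(T)\|\lesssim d+k$ for $T\subset G$ with $|T|\le2K$. By (13), $G$ is regular. Lemma 1 with $\Lambda=\langle A,\cdot\rangle$ completes (a).

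For (b), we bound the three nonzero blocks separately. Let $T\subset G$ and $T'\subset G'$, with $|T|\le|T'|\le2K$ say. Lemma 1, applied to $G\cup G'$, gives
$$
|\langle\phi(T),\phi(T')\rangle|\lesssim|T'|\sqrt{|T|}\,\rho\lesssim\sqrt k\,\rho\sqrt{|T||T'|}.
$$
Two applications of (13) handle the block $G\times G'$.

Next, condition on the second batch and take $\Lambda=\Phi_{O'}$, for which $\|\Lambda\|\le\rho$ and $\|\Lambda\|_F\le\sqrt K\rho$. Lemma 1 gives $|\Lambda\phi(T)|\lesssim\sqrt k\,\rho\sqrt{|T|}$ for $T\subset G$ with $|T|\le2K$. By (13), this handles $G\times O'$. The block $O\times G'$ is symmetric. ∎

**Proof of Lemma 3.** We first construct a set of outliers that point against $A$ and are selected independently of each other.

Let $\delta=m\gamma^2/(8K)$. Put $T_0=\{i\in O:\langle\phi_i,A\rangle\le-\delta\}$ if $|B|\le K$, and $T_0=\varnothing$ otherwise. The quantity $\langle\phi(T_0),A\rangle$ is never positive. It is at most $-m\gamma^2/8$ when the batch is masked and $|B|\le K$, an event of probability at least $1/25$. Hence $\mu=\mathbf E\phi(T_0)$ satisfies $\|\mu\|_F\ge m\gamma/400$.

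The measure $\omega(E)=\mathbf E|\{i\in T_0:X_i\in E\}|$ is dominated by $kQ$. Form a set $T$ by keeping each outlier $X_i$ independently with probability $(d\omega/d(kQ))(X_i)$. Sums over $T$ and over $T_0$ then have the same expectations. Since $T_0$ is regular and has at most $K$ elements,
$$
\mathbf E\phi(T)=\mu,\qquad\Big\|\mathbf E\sum_{i\in T}\phi_i\otimes\phi_i\Big\|\le\rho^2,\qquad\mathbf E\sum_{i\in T}\|\phi_i\|_F^2\le K\rho^2,
$$
and almost surely $\|\phi_i\|_F\le\rho$ for all $i\in T$.

The sum $\phi(T)$ has independent terms. The covariance of $\eta=\phi(T)-\mu$ therefore has norm at most $\rho^2$ and trace at most $K\rho^2$. Moreover, the matrix Chernoff inequality (Tropp, 2012) gives $\mathbf P(\|\Phi_T\|^2\ge x\rho^2)\le d^2(e/x)^x$ for $x\ge e$. Thus typically $\|\Phi_T\|\lesssim d$. Define $T'$ and $\eta'$ in the same way in the second batch.

We claim that typically there is a set $T^*$ of suspects, contained in $T$ or in $T'$, with
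$$
\|\phi(T^*)\|_F\ge\|\mu\|_F/10 .
$$
Let $N=\phi(T\setminus I)$ and $N'=\phi(T'\setminus I')$. If either has Frobenius norm at least $\|\mu\|_F/10$, the claim holds. Suppose that neither does. Since $\eta$ is independent of $(N',\eta')$, and $\eta'$ of $(N,\eta)$, Chebyshev's inequality typically gives
$$
\langle\phi(T\cap I),\phi(T'\cap I')\rangle=\langle\mu-N+\eta,\ \mu-N'+\eta'\rangle\ge0.79\|\mu\|_F^2-C\rho\|\mu\|_F-C\sqrt K\rho^2 .
$$
In Case B,
$$
\frac{\tau^2}{kd^4}=\frac{m^5\gamma^{12}}{(m\gamma^4)^2\,\varepsilon d^4}\ge\frac{m^5\gamma^{12}}{d^8\varepsilon^5}\gg1,
$$
so the inner product is at least $\|\mu\|_F^2/2$. By admissibility, the pairs outside $S\times S'$ contribute at most $K\theta\ll\tau$ to it. Hence $\langle\phi(T\cap S),\phi(T'\cap S')\rangle\ge\|\mu\|_F^2/4$, and one of $T\cap S$ and $T'\cap S'$ can serve as $T^*$.

Now $\phi(T^*)$ lies in the range of $\Pi$, while $|\langle\phi(T^*),A\rangle|\ge\delta|T^*|$ and $\|\phi(T^*)\|_F^2\lesssim d^2|T^*|$. Therefore
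$$
\|\Pi A\|_F\ge\frac{\delta|T^*|}{\|\phi(T^*)\|_F}\gtrsim\frac{\delta\,\|\phi(T^*)\|_F}{d^2}\gtrsim\frac{m^2\gamma^3}{kd^2}=\gamma_1 .\qquad∎
$$

**Proof of Lemma 4.** Fix a design. List the distinct observed points $(z_i,w_i)$, $i\le N$, in random order, with multiplicities $j_i$ and labels $v_i$. The number $N$ is Poisson with mean at most $4n$. Given $N$, the multiplicities and the labels, the matrix $\mathbf Z$ with rows $z_i^\top$ is standard Gaussian.

For fixed numbers $u_a$, Chevet's inequality and Gaussian concentration give
$$
\mathbf E\Big\|\sum_au_a^2z_az_a^\top\Big\|\le C\Big(\sum_au_a^2+p\max_au_a^2\Big).
$$
By (8), (9) and Markov's inequality, for $C_0$ large, each of the following holds with probability at least $0.99$:
$$
\|\mathbf Z\|^2\le\kappa/2,\qquad\|\Omega-2b\mathbf I\|\le C\beta^2p,\qquad\max_ij_i\le J .
$$
For the last one, the expected number of multiplicities above $J$ is at most $\int x\,d\pi/(J+1)!$.

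Condition on all triples $(x_a,v_a,z_a)$, on all multiplicities, and on the $z$-coordinates of the inliers. The $N\times p$ matrix with rows $w_i^\top$ then has independent centered Gaussian columns. Their covariance has entries
$$
\delta_{il}+z_i^\top\Omega z_l+\big[(v_i-b)+(v_l-b)+\kappa v_iv_l\big]\langle z_i,z_l\rangle .
$$
With $\mathbf D=\operatorname{diag}(v_i+1/\kappa)$, this matrix equals $\mathbf C+\mathbf C'$, where
$$
\mathbf C=\mathbf I-\kappa^{-1}\mathbf Z\mathbf Z^\top+\kappa\,\mathbf D\mathbf Z\mathbf Z^\top\mathbf D\succeq\mathbf I/2,\qquad\mathbf C'=\mathbf Z(\Omega-2b\mathbf I)\mathbf Z^\top\succeq0 .
$$
Dropping $\mathbf C'$ from all $p$ columns costs at most $p\|\mathbf C'\|_F^2\le Cn^2p^4\beta^4=Cs^4\ll1$ in Kullback–Leibler divergence.

Columns with covariance $\mathbf C$ can be generated by setting
$$
w_i=\kappa^{-1/2}Hz_i+2^{-1/2}y_i+\zeta_i,\qquad y_i=\sqrt{2\kappa}\,v_iHz_i+\xi_i' .
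$$
Here the $p\times p$ matrix $H$ and the vectors $\xi_i'$ are independent and standard Gaussian. The matrix with rows $\zeta_i^\top$ is independent of them, and has independent centered Gaussian columns with covariance $\mathbf I/2-\kappa^{-1}\mathbf Z\mathbf Z^\top$. The passage from $(H,(j_i,z_i,y_i)_i)$ to the sample involves neither the labels nor the design. It is thus enough to compare the laws of this collection under the two designs.

On the event $\max_ij_i\le J$, the collection $(H,(j_i,z_i)_i)$ has the same conditional law under both designs, because the masses $N_j$ agree. Given this collection, the labels are independent with laws $\Lambda_{j_i}/N_{j_i}$, whose means $\bar v_{j_i}$ do not depend on the design.

Let $a_i=\sqrt{2\kappa}\,Hz_i$. With probability at least $0.99$, we have $\max_i|a_i|^2\lesssim np^2$, and hence $4\beta^2|a_i|^2\le1$. If $u,u'$ are independent copies of $v_i-\bar v_{j_i}$, the $\chi^2$ divergence of the law of $y_i$ from $\mathcal N(\bar v_{j_i}a_i,\mathbf I)$ is
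$$
\mathbf E\exp(|a_i|^2uu')-1\le|a_i|^4\sigma_{j_i}^4,
$$
since $e^x\le1+x+x^2$ for $|x|\le1$. By (11), the expected sum of these divergences on this event is $\ll1$. By Pinsker's inequality, both designs are close to the same reference law. Adding the exceptional probabilities gives a total variation distance below $1/5$. ∎

**Proof of Lemma 5.** Let $f$ be a polynomial of degree at most $J$ with $|f|\le1$ on $[J^{-2},1]$. Since $0<\lambda\le J^{-2}$, the extremal property of the Chebyshev polynomial $T_J$ gives
$$
|f(\lambda)|\le T_J\Big(\frac{1+J^{-2}}{1-J^{-2}}\Big)\le\Big(\frac{J+1}{J-1}\Big)^J\le9 .
$$
By the Hahn–Banach and Riesz theorems, there is a signed measure $\nu_0$ on $[J^{-2},1]$, of total variation at most $9$, such that $\int x^jd\nu_0=\lambda^j$ for $0\le j\le J$. The measure $\nu(dx)=k_0\lambda e^{-\lambda}x^{-2}e^x\,\nu_0(dx)$ has the required moments, and its total variation is at most $9eJ^4k_0\lambda\le h$. ∎
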